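# A short solution of the equivalence problem for quaternionic contact structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Minchev and Slovák solved the equivalence problem for quaternionic contact structures by constructing a canonical coframe through a long sequence of normalisations. We give a short, self-contained proof of their theorem, in every dimension and signature that they treat. We arrange the tautological forms into a pencil $e_1+\lambda e_2$, apply Cartan's lemma with coefficients polynomial in $\lambda$, and remove $\lambda$ by polynomial division. This produces the whole coframe at once. The same lemma shows that the entire curvature is a single quartic polynomial.

## 1. Introduction

### The theorem

Let $H$ be a distribution of corank three on a manifold $M$ of dimension $4n+3$, where $n=p+q\ge1$. A triple $\eta=(\eta_1,\eta_2,\eta_3)$ of 1-forms with common kernel $H$ is *admissible* if
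$$d\eta_s(X,Y)=2g(I_sX,Y)\qquad (X,Y\in H)\tag{1}$$
for a metric $g$ of signature $(4p,4q)$ on $H$ and endomorphisms $I_s$ with $I_s^2=-1$ and $I_1I_2=-I_2I_1=I_3$. The pair $(M,H)$ is *quaternionic contact* (qc) if admissible triples exist locally.

*Reeb fields* for $\eta$ are vector fields $\xi_t$ with $\eta_s(\xi_t)=\delta_{st}$ and $d\eta_s(\xi_t,X)=-d\eta_t(\xi_s,X)$ for $X\in H$. For $n=1$ we assume that they exist, as in [MS]; this is Duchemin's integrability condition [D]. For $n\ge2$ they always exist, by a theorem of Biquard [B] that is quoted in [MS] and reproved in our appendix.

Put $D=\operatorname{diag}(1_p,-1_q)$ and define the $2n\times2n$ matrices
$$h=\begin{pmatrix}D&0\\0&D\end{pmatrix},\qquad \pi=\begin{pmatrix}0&D\\-D&0\end{pmatrix},\qquad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.$$
They commute, $\pi J=h$, and $\pi^2=J^2=-1$. We write $\eta_\pm=\eta_2\pm i\eta_3$, and similarly for other triples. A column $\theta$ of $2n$ complex 1-forms defines three real 2-forms by
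$$\Theta_1=2i\,\theta^T\wedge h\bar\theta,\qquad \Theta_+=2\,\theta^T\wedge\pi\theta .$$

Let $P_0\to M$ be the bundle of admissible triples, with its tautological forms $\eta_s$. A point of $P_1$ consists of a point of $P_0$ together with covectors at that point: real covectors $\varphi_0,\dots,\varphi_3$ and a complex column $\theta$ that is semibasic over $M$. They are required to satisfy
$$d\eta_r=-\varphi_0\wedge\eta_r-\varphi_s\wedge\eta_t+\varphi_t\wedge\eta_s+\Theta_r\tag{2}$$
for each cyclic permutation $(r,s,t)$ of $(1,2,3)$. Section 2 shows that $P_0\to M$ and $P_1\to P_0$ are principal bundles. Thus $P_1$ carries tautological forms $\eta,\theta,\varphi$ satisfying (2). Put $\kappa=\varphi_0+i\varphi_1$.

**Theorem 1** (Minchev–Slovák [MS, Theorem 3.3]).

(a) *On $P_1$ there are unique complex 1-forms $\Gamma=(\Gamma_{\alpha\beta})$, $\phi=(\phi^\alpha)$ and real 1-forms $\psi_1,\psi_2,\psi_3$ such that $\Gamma=\Gamma^T=J^T\bar\Gamma J$ and*
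$$\begin{aligned}
d\theta&=-i\phi\wedge\eta_1-J\bar\phi\wedge\eta_+-\pi\Gamma\wedge\theta-\tfrac12\kappa\wedge\theta-\tfrac12\varphi_+\wedge J\bar\theta,\\
d\kappa&=-\tfrac12\varphi_-\wedge\varphi_+-4\bar\phi^T\wedge h\theta-\psi_1\wedge\eta_1-\psi_-\wedge\eta_+,\\
d\varphi_+&=-i\varphi_1\wedge\varphi_+-4\phi^T\wedge\pi\theta+i\psi_+\wedge\eta_1-i\psi_1\wedge\eta_+ .
\end{aligned}\tag{3}$$

(b) *The forms $\eta_s,\theta^\alpha,\bar\theta^\alpha,\varphi_0,\varphi_s,\Gamma_{\alpha\beta}\ (\alpha\le\beta),\phi^\alpha,\bar\phi^\alpha,\psi_s$ are a global coframe of the complexified tangent bundle of $P_1$.*

(c) *Let $(M',H')$ be another such manifold with the same $p,q$. Every diffeomorphism $f$ between open subsets of $M$ and $M'$ with $f_*H=H'$ lifts to a coframe-preserving diffeomorphism between the parts of $P_1$ and $P_1'$ above them. Conversely, every coframe-preserving diffeomorphism between open subsets of $P_1$ and $P_1'$ is locally such a lift.*

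In the notation of [MS], $h=(g_{\alpha\bar\beta})$, $\pi=(\pi_{\alpha\beta})=(\pi^{\alpha\beta})$, $J=(\pi^\alpha_{\bar\beta})$ and $J^T\bar\Gamma J=\mathfrak j\Gamma$. The real and imaginary parts of the last two equations in (3) are their equations for $d\varphi_0,\dots,d\varphi_3$.

### Previous proofs

The proof in [MS] follows Chern and Moser [CM]. It finds the structure group by comparing coefficients, and then constructs $\Gamma,\phi,\psi$ by successive corrections, substituting repeatedly into the derivative of (2). It is the only direct proof that I know.

A canonical Cartan connection also exists by the general theory of parabolic geometries, due to Tanaka [T] and Čap–Schichl [ČSc]; see [ČS]. Reaching Theorem 1 this way requires the general prolongation theorem, Kostant's computation of Lie algebra cohomology, a further argument that no curvature enters (2) and (3) (cf. [Č, Corollary 3.2]), and an identification of the bundle with $P_1$.

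In related work, Ivanov and Vassilev [IV] found the obstruction to flatness in terms of the Biquard connection, and Alt [A] identified it with the harmonic curvature. Conti [Co] constructed canonical connections for a chosen complement or metric by decomposing the intrinsic torsion.

### What is new

The contribution is the proof. Existence, uniqueness and all the symmetries in Theorem 1(a) follow from one elementary statement, Lemma 4. There are no successive normalisations, and we use no auxiliary connection, decomposition into irreducible representations, or Lie algebra cohomology. The proof of Theorem 1, including the construction of the bundles, occupies Sections 2–4. Section 5 is a supplement: it derives the curvature from the same lemma and checks normality.

Several ingredients are borrowed.

- The matrix (4) below is from [MS, §5.1], where it serves to interpret the finished coframe.
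- Pencils of closed 2-forms are a standard tool of twistor theory [G, HKLR].
- Our argument is modelled on Hitchin's lemma that an almost hyperkähler structure with closed 2-forms is hyperkähler [H].
- Removing $\lambda$ is an algebraic form of Ward's splitting argument [W]. See [BP] for its use on degenerate hypercomplex structures.

The new observation is that these ideas apply directly to the tautological forms of $P_1$. The entries of the two columns $e_1,e_2$ below satisfy a linear relation, but the entries of each single combination $e_1+\lambda e_2$ are independent, and this is all that is needed.

## 2. The bundles

### Matrix notation

Let $V=\mathbb C^2\oplus\mathbb C^{2n}\oplus\mathbb C^2$ and $\varepsilon=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Define a symplectic form and a quaternionic structure on $V$ by
$$\langle x,y\rangle=x^T\Omega y,\qquad \Omega=\begin{pmatrix}0&0&\varepsilon\\0&\pi&0\\ \varepsilon&0&0\end{pmatrix},\qquad \mathbf jx=\operatorname{diag}(-\varepsilon,J,-\varepsilon)\,\bar x .$$
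Then $\mathbf j^2=-1$ and $\langle\mathbf jx,\mathbf jy\rangle=\overline{\langle x,y\rangle}$.

Let $G\cong Sp(p+1,q+1)$ be the group of symplectic maps commuting with $\mathbf j$. Its Lie algebra $\mathfrak g$, a real form of $\mathfrak{sp}(V)$, consists of the matrices $\omega$ that commute with $\mathbf j$ and for which $\Omega\omega$ is symmetric. Written out, these are the matrices
$$\omega=\begin{pmatrix}
-\frac12\kappa&-\frac12\varphi_-&2i(h\bar\phi)^T&i\psi_1&\psi_-\\
\frac12\varphi_+&-\frac12\bar\kappa&2i(\pi\phi)^T&-\psi_+&-i\psi_1\\
i\theta&-iJ\bar\theta&\pi\Gamma&2i\phi&-2iJ\bar\phi\\
\frac i2\eta_1&\frac12\eta_-&i(h\bar\theta)^T&\frac12\bar\kappa&-\frac12\varphi_-\\
-\frac12\eta_+&-\frac i2\eta_1&i(\pi\theta)^T&\frac12\varphi_+&\frac12\kappa
\end{pmatrix}\tag{4}$$
with $\eta_s,\varphi_0,\varphi_s,\psi_s$ real and $\Gamma=\Gamma^T=J^T\bar\Gamma J$.

Let $v=(v_1,v_2)$ be the first two standard basis vectors of $V$, let $L$ be their span, and put $G_1=\{b\in G: bv=v\}$.

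Let $e=(e_1,e_2)$ be the first two columns of (4). They involve only $\eta,\theta,\varphi$, and $e_2=\mathbf je_1$. Writing $\langle e_a\wedge e_b\rangle=e_a^T\wedge\Omega e_b$, we compute
$$\begin{aligned}
\langle e_1\wedge e_1\rangle&=\tfrac12\kappa\wedge\eta_+-\tfrac i2\varphi_+\wedge\eta_1-\tfrac12\Theta_+=\overline{\langle e_2\wedge e_2\rangle},\\
\langle e_1\wedge e_2\rangle&=\tfrac i2(\varphi_0\wedge\eta_1+\varphi_2\wedge\eta_3-\varphi_3\wedge\eta_2-\Theta_1)=\langle e_2\wedge e_1\rangle .
\end{aligned}$$
Compare these with (2). A point of $P_1$ is therefore the same as a pair $e=(e_1,\mathbf je_1)$ of $V$-valued covectors on $P_0$, semibasic modulo $L$, such that
$$v^T\Omega e=N,\qquad e^T\wedge\Omega e=dN,\qquad\text{where } N=-\frac12\begin{pmatrix}\eta_+&i\eta_1\\ i\eta_1&\eta_-\end{pmatrix}.\tag{5}$$

Up to constant factors, the entries of $e(\lambda)=e_1+\lambda e_2$ are
$$\kappa+\lambda\varphi_-,\quad \varphi_+-\lambda\bar\kappa,\quad \theta-\lambda J\bar\theta,\quad \eta_1-i\lambda\eta_-,\quad \eta_++i\lambda\eta_1 .$$
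Adjoining $\varphi_-,\bar\kappa,\bar\theta,\eta_-$ gives a triangular substitution with unit diagonal, so its inverse is polynomial in $\lambda$. Hence:

> **(∗)** If $\eta,\theta,\bar\theta,\varphi$ are part of a basis of complex 1-forms, then so are the entries of $e_2$. Moreover, the entries of $e(\lambda)$ are part of a basis of the module of 1-forms with coefficients polynomial in $\lambda$.

### The structure groups

**Lemma 2.** *The bundle $P_0\to M$ is principal, with group $\mathbb R^+\times SO(3)$ if $p\ne q$ and $\mathbb R^*\times SO(3)$ if $p=q$. The bundle $P_1\to P_0$ is a principal $G_1$-bundle of coframes.*

When $p=q$, the convention of [MS] amounts to fixing the sign of $g$, which reduces the first group to $\mathbb R^+\times SO(3)$. Our proof applies unchanged to that open subbundle, with equivalences required to preserve the sign.

*Proof. The group of $P_0$.* Suppose $\eta$ and $\tilde\eta=A\eta$ are admissible, and write $\tilde g=g(B\,\cdot,\cdot)$. By (1), $B\tilde I_s=Q_s$, where $Q_s=\sum_tA_{st}I_t$. So $\tilde I_3=-Q_1^{-1}Q_2$ and $B=Q_3\tilde I_3^{-1}$ lie in the quaternion algebra generated by the $I_t$. Being self-adjoint, $B$ is a real scalar $c$. Then $A/c$ carries one quaternionic triple to another, so $A/c\in SO(3)$. Conversely, all such $A$ preserve (1). The signature forces $c>0$ unless $p=q$.

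*Local sections of $P_1$.* Take an admissible triple $\hat\eta$ with Reeb fields $\xi_t$. Extend $d\hat\eta_s|_H$ to a 2-form $\hat\Theta_s$ annihilated by the $\xi_t$. With $c_{srt}=d\hat\eta_s(\xi_r,\xi_t)$, define
$$\alpha_{st}(X)=d\hat\eta_s(X,\xi_t)\quad(X\in H),\qquad \alpha_{st}(\xi_r)=\tfrac12(c_{srt}-c_{trs}+c_{rst}).$$
Then $\alpha$ is skew and $d\hat\eta=\alpha\wedge\hat\eta+\hat\Theta$. On $P_0$ we have $\eta=A\hat\eta$, where $A$ is the fibre coordinate, so
$$d\eta=(dA\,A^{-1}+A\alpha A^{-1})\wedge\eta+A\hat\Theta .$$
The bracket takes values in $\mathbb R\oplus\mathfrak{so}(3)$, and its entries define $\varphi_0,\dots,\varphi_3$ as in (2).

Each point of $P_0$ determines $g$ and $I_s$. By Gram–Schmidt, choose locally on $P_0$ an orthogonal basis $X_k,I_1X_k,I_2X_k,I_3X_k$ $(1\le k\le n)$ of $H$ with $g(X_k,X_k)=2D_{kk}$. Extend the dual covectors $y^k_0,\dots,y^k_3$ by zero on the $\xi_t$, pull them back to $P_0$, and put
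$$\theta^k=y_0^k+iy_1^k,\qquad \theta^{n+k}=y_2^k+iy_3^k.$$
Both $(A\hat\Theta)_r$ and $\Theta_r$ equal $4\sum_kD_{kk}(y_0^k\wedge y_r^k+y_s^k\wedge y_t^k)$, so (2) holds. The $\varphi$'s restrict to a coframe on each fibre, so $\eta,\theta,\bar\theta,\varphi$ is a coframe of $P_0$.

*The group of $P_1$.* Let $e$ be this coframe at a point, and let $\tilde e$ be any element of $P_1$ above the same point. By (5) and (∗), for every $\lambda\in\mathbb C$ the 2-form
$$\langle\tilde e(\lambda)\wedge\tilde e(\lambda)\rangle=\langle e(\lambda)\wedge e(\lambda)\rangle$$
has rank $\dim V$. So $e(\lambda)$ and $\tilde e(\lambda)$ map the complexified tangent space onto $V$ with the same kernel, and $\tilde e(\lambda)=b(\lambda)e(\lambda)$ for a unique symplectic $b(\lambda)$.

By (∗), $b(\lambda)$ is polynomial. If it had positive degree, its leading coefficient would annihilate $e_2$, which is impossible. So $\tilde e=be$ with $b$ constant. Applying $\mathbf j$ gives $\mathbf jb\mathbf j^{-1}=b$, and the first equation of (5) gives $bv=v$. Conversely, $be\in P_1$ for every $b\in G_1$, by the description (5). ∎

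The Lie algebra of $G_1$ is cut out of (4) by $e=0$, so it has codimension $4n+7=\dim P_0$. Hence $\dim P_1=\dim\mathfrak g$.

## 3. The pencil lemma

Work on an open subset of $P_1$ on which the tautological forms extend to a coframe. Let $\mathcal A^{k,m}$ be the space of complex $k$-forms whose coefficients are homogeneous polynomials of degree $m$ in an auxiliary variable $x\in V$. It is zero for $k<0$. Define
$$\delta_a=\sum_\mu e_a^\mu\wedge\frac{\partial}{\partial x^\mu}:\ \mathcal A^{k,m}\to\mathcal A^{k+1,m-1}\quad(a=1,2),\qquad \delta(\lambda)=\delta_1+\lambda\delta_2 .$$
Then $\delta_a\delta_b=-\delta_b\delta_a$, so $\delta(\lambda)^2=0$.

We begin with Cartan's lemma in its general form, the exactness of the Koszul complex.

**Lemma 3.** *Let $m\ge1$. Every $\delta_2$-closed element of $\mathcal A^{k,m}$ lies in $\delta_2\mathcal A^{k-1,m+1}$. Every $\delta(\lambda)$-closed element of $\mathcal A^{k,m}[\lambda]$ lies in $\delta(\lambda)\mathcal A^{k-1,m+1}[\lambda]$.*

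*Proof.* In both cases the operator is $\delta=\sum\epsilon^\mu\wedge\partial/\partial x^\mu$, where by (∗) the $\epsilon^\mu$ are part of a basis. Let $\iota_\mu$ be contraction with the dual basis vector, and put $S=\sum x^\mu\iota_\mu$. Define the weight of a monomial as the total number of its factors $x^\mu$ and $\epsilon^\mu$. Then $\delta$ preserves weight, and
$$\delta S+S\delta=\sum_\mu\Big(\epsilon^\mu\wedge\iota_\mu+x^\mu\frac{\partial}{\partial x^\mu}\Big)$$
is multiplication by the weight. If $u$ is closed, so are its components $u_l$ of weight $l\ge m$. Therefore $u=\delta\sum_l Su_l/l$. ∎

**Lemma 4 (pencil lemma).** *Let $m\ge1$, and let $u_1,u_2\in\mathcal A^{k,m}$ satisfy $\delta(\lambda)(u_1+\lambda u_2)=0$. Then there is $w\in\mathcal A^{k-1,m+1}$ with $u_1=\delta_1w$ and $u_2=\delta_2w$.*

*Proof.* By Lemma 3,
$$u_1+\lambda u_2=\delta(\lambda)w(\lambda)$$
for some polynomial $w(\lambda)=w_0+\dots+\lambda^jw_j$. Suppose $j\ge1$. The coefficient of $\lambda^{j+1}$ gives $\delta_2w_j=0$, so $w_j=\delta_2z$ by Lemma 3. Then $w(\lambda)-\lambda^{j-1}\delta(\lambda)z$ is a solution of lower degree. Repeating this, we reach a solution independent of $\lambda$. ∎

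**Corollary 5.** *Let $m\ge1$, and let $u\in\mathcal A^{k,m}$ satisfy $\delta_1u=\delta_2u=0$. Then $u\in\delta_1\delta_2\mathcal A^{k-2,m+2}$, so $u=0$ if $k=1$. In particular, a matrix $\beta$ of 1-forms with $\beta\wedge e=0$ is zero.*

*Proof.* Lemma 4 for the pair $(u,0)$ gives $u=\delta_1w$ with $\delta_2w=0$, and Lemma 3 gives $w=\delta_2z$. For the last assertion, let $u$ run through the entries of $\beta x$. ∎

## 4. Proof of Theorem 1

**(a)** We solve the single equation
$$de+\omega\wedge e=0.\tag{6}$$

*Existence.* Put $u_a=\langle x,de_a\rangle\in\mathcal A^{2,1}$. By (5), the form $\langle e(\lambda)\wedge e(\lambda)\rangle$ is exact, so
$$\delta(\lambda)(u_1+\lambda u_2)=\langle e(\lambda)\wedge de(\lambda)\rangle=-\tfrac12\,d\langle e(\lambda)\wedge e(\lambda)\rangle=0 .$$
Lemma 4 gives $w\in\mathcal A^{1,2}$ with $u_a=\delta_aw$. Write $w=\frac12\langle x,\omega x\rangle$, where $\omega$ is a matrix of 1-forms with $\Omega\omega$ symmetric. Then $\delta_aw=-\langle x,\omega\wedge e_a\rangle$, so (6) holds.

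*Uniqueness and reality.* By Corollary 5, equation (6) has at most one solution. The local solutions therefore patch together on $P_1$. Since $\mathbf je_1=e_2$ and $\mathbf je_2=-e_1$, the form $\mathbf j\omega\mathbf j^{-1}$ is also a solution. So it equals $\omega$, and $\omega$ is $\mathfrak g$-valued.

*The first two columns.* By (5), (6) and $\Omega\omega=-\omega^T\Omega$,
$$e^T\Omega\wedge e=dN=v^T\Omega\,de=-v^T\Omega\,\omega\wedge e=(\omega v)^T\Omega\wedge e .$$
Corollary 5 gives
$$\omega v=e.\tag{7}$$

Thus $\omega$ has the shape (4), with the tautological forms in its first two columns. Its other entries define $\Gamma,\phi,\psi$, with the required symmetries.

For a matrix of this shape, the first three block rows of $de_1+\omega\wedge e_1=0$ are the equations (3) for $d\kappa$, $d\varphi_+$ and $d\theta$, and the last two are (2). The equation for $e_2$ follows by applying $\mathbf j$. So, given (2), the system (3) is equivalent to (6). This proves both existence and uniqueness in (a).

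**(b)** Suppose $\omega(X)=0$ for a real tangent vector $X$. By (7), $e(X)=0$, so $X$ is vertical over $P_0$. Hence $X$ is a value of the generator $\zeta$ of a flow $e\mapsto\exp(-tA)e$, with $A$ in the Lie algebra of $G_1$. By (6),
$$-Ae=\operatorname{Lie}_\zeta e=\iota_\zeta de=-\omega(\zeta)e .$$
So $A=\omega(X)=0$, and $X=0$. Since $\dim P_1=\dim\mathfrak g$, the form $\omega$ maps each tangent space isomorphically onto $\mathfrak g$. The forms listed in (b) are its components in a basis of $\mathfrak g\otimes\mathbb C$.

**(c)** A qc diffeomorphism lifts to $P_0$ and then to $P_1$ by transporting covectors. The lift preserves $e$, so it preserves $\omega$ by uniqueness.

Conversely, suppose $F^*\omega'=\omega$. Then $F$ preserves $\ker e$ and $\ker(\eta,\theta)$, which are the vertical bundles over $P_0$ and over $M$. So locally $F$ covers diffeomorphisms $F_0$ from $P_0$ to $P_0'$ and $f$ from $M$ to $M'$. By the definition of the tautological forms, $F^*\eta'=\eta$ says that $f_*H=H'$ and that $F_0$ is the lift of $f$. Then $F^*e'=e$ says that $F$ is the lift of $F_0$. ∎

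## 5. Supplement: curvature and normality

Let $K=d\omega+\omega\wedge\omega$. The next result is the analogue of the quartic description of hyperkähler curvature (see [S]).

**Proposition 6.** *There is a unique $R\in\mathcal A^{0,4}$ whose fourth derivatives $R_{\mu\nu\sigma\tau}$ in $x$ satisfy*
$$(\Omega K)_{\mu\nu}=\sum_{\sigma,\tau}R_{\mu\nu\sigma\tau}\,e_1^\sigma\wedge e_2^\tau .\tag{8}$$
*At each point, $R$ is a quartic on $V/L$, and $R(\mathbf jx)=\overline{R(x)}$.*

*Proof.* Differentiating (6) gives $K\wedge e=0$. So $u=\frac12\langle x,Kx\rangle$ is killed by $\delta_1$ and $\delta_2$. Corollary 5 gives $u=\delta_1\delta_2R$, which is (8).

The operator $\delta_1\delta_2$ is injective on $\mathcal A^{0,m}$ for $m\ge2$. Indeed, $\delta_1\delta_2z=0$ implies $\delta_2z=0$ by Corollary 5, and then $z=0$ by Lemma 3. So $R$ is unique, and hence globally defined.

By (6) and (7), $Kv=0$. Thus $\delta_1\delta_2\partial_{v_a}R=\partial_{v_a}u=0$, and $\partial_{v_a}R=0$.

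Finally, put $z^*(x)=\overline{z(\mathbf jx)}$. Then $\delta_1z^*=(\delta_2z)^*$ and $\delta_2z^*=-(\delta_1z)^*$, so $*$ commutes with $\delta_1\delta_2$. Since $u^*=u$, uniqueness gives $R^*=R$. ∎

The nine curvature components of [MS, Proposition 4.1] are coefficients of $R$. Let $\alpha,\beta,\gamma,\delta$ index the middle summand of $V$, and let $y,z$ be the last two indices. Expanding (8) gives
$$\mathcal S_{\alpha\beta\gamma\delta}=-R_{\alpha\beta\gamma\delta},\quad \mathcal V_{\alpha\beta\gamma}=-\tfrac12R_{\alpha\beta\gamma z},\quad \mathcal L_{\alpha\beta}=\tfrac i4R_{\alpha\beta yz},\quad \mathcal M_{\alpha\beta}=\tfrac i4R_{\alpha\beta zz},$$
$$\mathcal C_\alpha=\tfrac i8R_{\alpha yzz},\quad \mathcal H_\alpha=\tfrac18R_{\alpha zzz},\quad \mathcal P=\tfrac14R_{yzzz},\quad \mathcal Q=\tfrac i4R_{zzzz},\quad \mathcal R=-\tfrac14R_{yyzz}.$$

Now let $P\subset G$ be the stabiliser of $L$, with Lie algebra $\mathfrak p$. If $p=q$, fix the sign of $g$.

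**Proposition 7** (cf. [MS, §5.2]). *The bundle $P_1\to M$ is principal with group $P/\{\pm1\}$, and $\omega$ is a torsion-free normal Cartan connection on it.*

*Proof.* For $b\in P$ write $bv=v\rho$. The map $b\mapsto\rho$ sends $P$ onto $\mathbb R^+SU(2)$, with kernel $G_1$. The standard double cover $\mathbb R^+SU(2)\to\mathbb R^+\times SO(3)$ gives maps $r_\rho$ of $P_0$ with $r_\rho^*N=\rho^TN\rho$. By (5),
$$e\cdot b=(r_\rho^{-1})^*(b^{-1}e\rho)$$
defines an action of $P/\{\pm1\}$ on $P_1$. By Lemma 2, it is simply transitive on each fibre over $M$. The action of $b$ pulls $e$ back to $b^{-1}e\rho$, so by uniqueness it pulls $\omega$ back to $b^{-1}\omega b$.

Let $\zeta$ be the generator of $A\in\mathfrak p$, with $Av=v\dot\rho$. Since $\zeta$ is vertical over $M$, we have $e(\zeta)=vB$ with $B\in\mathbb R\oplus\mathfrak{su}(2)$. By (5),
$$\dot\rho^TN+N\dot\rho=\operatorname{Lie}_\zeta N=\iota_\zeta dN=B^TN+NB,$$
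so $B=\dot\rho$. Then (6) and (7) give
$$-Ae+e\dot\rho=\operatorname{Lie}_\zeta e=-\omega(\zeta)e+e\dot\rho .$$
Hence $\omega(\zeta)=A$, and $\omega$ is a Cartan connection. It is torsion-free because $Kv=0$.

Normality means that the curvature function is killed by the codifferential
$$\partial^*(Z_1\wedge Z_2\otimes A)=Z_1\otimes[Z_2,A]-Z_2\otimes[Z_1,A]-[Z_1,Z_2]\otimes A,$$
where $(\mathfrak g/\mathfrak p)^*$ is embedded in $\mathfrak g$ by the trace form [ČS, §3.1]. We check this after complexifying. For $y,z\in V$, let $yz\in\mathfrak{sp}(V)$ be the map $x\mapsto\langle y,x\rangle z+\langle z,x\rangle y$. Then $\operatorname{tr}((yz)A)=2\langle y,Az\rangle$ for $A\in\mathfrak{sp}(V)$.

Quartics on $V/L$ are spanned by the powers $\langle y,x\rangle^4$ with $y\perp L$. By (7) and (8), such a power contributes a multiple of $(yv_1)\wedge(yv_2)\otimes(yy)$ to the curvature function. The vectors $y,v_1,v_2$ span an isotropic subspace, so these three maps commute, and $\partial^*$ gives zero. ∎

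## Appendix. Reeb fields exist for $n\ge2$

Let $\eta$ be admissible on an open subset of $M$, and choose any fields $\xi_t$ with $\eta_s(\xi_t)=\delta_{st}$. Choosing $\theta$ by Gram–Schmidt as in Lemma 2, write
$$d\eta_s=\Theta_s+\sum_t\eta_t\wedge\beta_{st},\qquad \beta_{st}|_H=d\eta_s(\xi_t,\cdot)|_H .\tag{9}$$
We must make $\beta_{st}|_H$ skew in $s,t$.

Put $\ell=(2i\lambda,\,1+\lambda^2,\,i(1-\lambda^2))$ and $\vartheta=\theta-\lambda J\bar\theta$. Then $\sum\ell_s^2=0$ and $\sum\ell_s\Theta_s=2\vartheta^T\wedge\pi\vartheta$. On the $2n$-dimensional space $W_\lambda=\ker\vartheta\subset H\otimes\mathbb C$ we have $\Theta_t=\ell_t\varpi$, where $\varpi=\bar\theta^T\wedge\pi\bar\theta$ is nondegenerate.

Differentiate (9), contract with $\ell_s$, and restrict to $W_\lambda$. The result is
$$\varpi\wedge\beta(\lambda)=0,\qquad\text{where }\beta(\lambda)=\sum_{s,t}\ell_s\ell_t\beta_{st}.$$
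Since $2n\ge4$, the form $\beta(\lambda)$ vanishes on $W_\lambda$. Expanding in the basis $\vartheta,\bar\theta$ gives $\beta(\lambda)|_H=c(\lambda)^T\pi\vartheta$ for a polynomial $c$, and comparing leading coefficients gives $\deg c\le3$.

Replacing $\xi_t$ by $\xi_t+X_t$, with $X_t\in H\otimes\mathbb C$, adds $4\sum_t\ell_t\vartheta(X_t)$ to $c$. The $\ell_t$ span the polynomials of degree at most 2, and the $\vartheta(X_t)$ are arbitrary vector polynomials of degree at most 1. So we can arrange $c=0$ by solving a linear system with constant coefficients.

Now the quadratic form $\sum\beta_{st}z_sz_t$ vanishes on the conic $\sum z_s^2=0$. Hence $\beta_{st}+\beta_{ts}=\delta_{st}\gamma$ on $H$ for some 1-form $\gamma$. Taking real parts, we may assume that the $\xi_t$ and $\gamma$ are real. Finally, for $Y\in H$, replacing $\xi_t$ by $\xi_t+I_tY$ changes $\gamma$ by $-4g(Y,\cdot)$. A suitable $Y$ makes $\gamma=0$. ∎
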